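\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[includehead,margin=3cm]{geometry}
\swapnumbers
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
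\newcommand{\bil}[2]{\langle #1,\,#2 \rangle}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\domeq}{\unrhd}
\newcommand{\dom}{\rhd}
\newcommand{\ldomeq}{\unlhd}
\newcommand{\ldom}{\lhd}

\title[Cellular bases in arbitrary type]{Cellular bases of generalized $q$-Schur algebras\\ of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
We determine exactly when bases of Weyl modules glue to a cellular basis of a generalized $q$-Schur algebra. We allow any generalized Cartan matrix, any commutative ground ring and any saturated set $\pi$ of dominant weights, and we define the algebra by divided powers without Serre relations. The glued elements are always linearly independent. They form a basis, which is then cellular, if and only if the root strings in $W\pi$ are finite. The proof uses Demazure modules attached to rational weights and is independent of canonical bases. This answers a question of Doty and Giaquinto, who treated finite type. As an application, Lusztig's integral form of $\UU^+$ is presented by the higher order quantum Serre relations.
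\end{abstract}
\maketitle

\section*{Introduction}\noindent
This paper finds the full range of validity of a construction of Doty and Giaquinto \cite{DG}. They start from a root datum of finite type and a finite saturated set $\pi$ of dominant weights. They lift a basis of each Weyl module $\Delta(\lambda)$, $\lambda\in\pi$, to elements $x_s$ of the generalized $q$-Schur algebra, and prove that the products $x_s1_\lambda x_t^*$ form a cellular basis in the sense of \cite{GL}; see Theorem 7.4 and Corollary 8.8 of \cite{DG}. Over $\Q(v)$ their proof goes through semisimplicity. Over $\A=\Z[v,v^{-1}]$ and its specializations it invokes the canonical basis. In Remark 8.9 they ask for a self-contained proof, and point out that even freeness over $\A$ appears hard to obtain directly.

Our main result is Theorem \ref{thm:main}. We take any generalized Cartan matrix $(a_{ij})$, symmetrizable or not, any commutative ring $\Bbbk$ with units $q_i$ satisfying $q_i^{a_{ij}}=q_j^{a_{ji}}$, and any saturated set $\pi$, finite or not. We define a $\Bbbk$-algebra $\Schur(\pi)$ by divided power generators and relations, among which there are no Serre relations. Its Weyl modules turn out to be free, and the products glued from arbitrary bases of them are linearly independent. \emph{These products span $\Schur(\pi)$ if and only if every root string meets $W\pi$ in a finite set, and in that case they form a cellular basis.} The condition holds whenever $\pi$ is generated by finitely many weights, and in indecomposable indefinite type it holds for every $\pi$. Sections \ref{sec:prelim}--\ref{sec:cellular} use only the Poincar\'e--Birkhoff--Witt theorem in rank 1 and standard facts about Cartan matrices and Weyl groups, so the question of \cite{DG} has a positive answer. Our second result, Theorem \ref{thm:pres}, identifies $\Schur(\pi)$ with the usual algebra where that is defined. It also shows that, in every symmetrizable type, the divided power relations and the higher order Serre relations present Lusztig's $\A$-form of $\UU^+$.

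The new tool is a family of Demazure modules $M(\xi)$ indexed by \emph{rational} weights. They are built by rank 1 induction with a rounding at each step, so that $M(t\xi)$ is a step function of $t$. We show that $M(\xi)$ is filtered by shifts of modules $M(t\eta)$, with $\eta\in W\xi$ and $t$ slightly less than $1$. Letting $t$ decrease to $0$ gives, by a finite induction, the freeness and vanishing statements (Theorem \ref{thm:demazure}) that are normally deduced from Frobenius splitting or from crystal bases. The induction functors are Joseph's \cite{Joseph}. For algebraic groups and integral weights, the description of Demazure modules by a bound on their weights, and their filtration by minimal quotients, go back to Polo \cite{Polo} and van der Kallen \cite{vdK}. The parameter $t$ was suggested by Lakshmibai--Seshadri paths \cite{Littelmann} and their geometric interpretation in \cite{CFL}.

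Generalized Schur algebras are due to Donkin \cite{Donkin}. Their quantum analogues in finite type appear in \S29.2 of \cite{Lusztig}, and Doty \cite{Doty} gave their presentation over $\Q(v)$ and their cellular structure over $\A$. For an integral presentation in type A see \cite{FG}. The redundancy of the Serre relations over $\Q(v)$ is in \cite[Appendix B]{KMPY} and \cite[\S5]{DG}, and Fiebig \cite{Fiebig} studied graded spaces with operators subject to relations like ours. For integral weights, the results of Sections \ref{sec:demazure} and \ref{sec:weyl} have well-known counterparts. At $q_i=1$ these are due to Kumar \cite{Kumar} and Mathieu \cite{Mathieu}. In the symmetrizable quantum case they rest on Kashiwara's global bases \cite{Ka93}; see \cite{RH,Woodcock} for the resulting Kempf vanishing theorem. Global bases also give a Peter--Weyl decomposition for weights in the Tits cone \cite{Ka94}, which is the closest antecedent of Theorem \ref{thm:main} in infinite type. To our knowledge the presentations over an arbitrary ring, the cellularity in non-symmetrizable type, the necessity of the string condition and the method are new. The Gabber--Kac theorem over $\C$ has recently been extended to non-symmetrizable matrices \cite{CSY}; we use neither that result nor any form of complete reducibility.

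\section{Preliminaries}\label{sec:prelim}\noindent
We fix notation for weights and scalars, and record a lemma on Gaussian binomial coefficients.

\subsection{}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Fix a free abelian group $\X$ of finite rank, a linearly independent subset $\Pi=\{\alpha_i: i\in I\}$ of $\X$, and linear forms $\alpha_i^\vee\colon\X\to\Z$ with $\bil{\alpha_i^\vee}{\alpha_j}=a_{ij}$. Put $\X_\Q=\Q\otimes\X$. We call $\mu_i=\bil{\alpha_i^\vee}{\mu}$ the \emph{$i$-weight} of $\mu\in\X_\Q$, and say that $\mu$ is \emph{dominant} if all $\mu_i\ge0$. The Weyl group $W$ is generated by the reflections $s_i\mu=\mu-\mu_i\alpha_i$. We write $\lambda\domeq\mu$ if $\lambda-\mu\in\N\Pi$, and $[\mu,\nu]$ for a line segment in $\X_\Q$. An \emph{$i$-string} is a coset of $\Z\alpha_i$.

\subsection{}
Let $T\subseteq\X_\Q$ be the set of weights conjugate to a dominant weight. For $\xi\in T$ let $\xi^+$ be the dominant conjugate, and let $\ell(\xi)$ be the least length of an element $w$ with $w\xi=\xi^+$. Recall from \cite[Chapter 3]{Kac} that $\xi^+-w\xi\in\Q_{\ge0}\Pi$ for all $w$, and that $\ell(s_i\xi)=\ell(\xi)+1$ when $\xi_i>0$. The set
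\[
\Omega(\xi)=\{\mu\in\X_\Q:\ \xi^+-w\mu\in\Q_{\ge0}\Pi\text{ for all }w\in W\}
\]
is convex and $W$-stable, and contains $\xi$. Clearly $\xi^+$ is an extreme point of it, hence so is $\xi$. Considering the segment from $\xi+a\alpha_i$ to its $s_i$-image, we get
\begin{equation}\label{eq:extreme}
\xi+a\alpha_i\notin\Omega(\xi)\qquad\text{if }\xi_i\ge0\text{ and }a>0.
\end{equation}

\subsection{}\label{ss:saturated}
Let $\X^+$ be the set of dominant elements of $\X$. A subset $\pi\subseteq\X^+$ is \emph{saturated} if it contains $\pi_\lambda=\{\mu\in\X^+:\mu\ldomeq\lambda\}$ for each $\lambda\in\pi$. We have $W\pi_\lambda=\Omega(\lambda)\cap(\lambda+\Z\Pi)$, because an element of greatest height in an orbit is dominant. So if $\mu\in W\pi$, then $W\pi$ contains every element of the $i$-string of $\mu$ that lies in $[\mu,s_i\mu]$.

We say that $\pi$ has \emph{finite strings} if every $i$-string, for every $i$, meets $W\pi$ in a finite set. We call $\pi$ \emph{upper finite} if for each $\nu\in\X$ only finitely many $\lambda\in\pi$ satisfy $\lambda\domeq\nu$. In that case the set $\pi^\downarrow=\pi-\N\Pi$, which contains $W\pi$, also has only finitely many elements above each $\nu$; hence $\pi$ has finite strings. Any finite union of sets $\pi_\lambda$ is upper finite.

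\subsection{}
Let $\Bbbk$ be a nonzero commutative ring, with units $q_i$ ($i\in I$) such that
\begin{equation}\label{eq:param}
q_i^{a_{ij}}=q_j^{a_{ji}}\qquad(i,j\in I).
\end{equation}
For instance, we may take all $q_i=1$; or, if $(d_ia_{ij})$ is symmetric, $q_i=q^{d_i}$ for any unit $q$. For $a\in\Z$ and $t\ge0$ let
\[
\sqbinom at=\prod_{e=1}^t\frac{v^{a-e+1}-v^{-a+e-1}}{v^e-v^{-e}}\in\A=\Z[v,v^{-1}],
\]
and put $\sqbinom at=0$ for $t<0$. A subscript $i$ indicates the specialization $v\mapsto q_i$. By \cite[1.3.1]{Lusztig},
\begin{equation}\label{eq:binom}
\sqbinom at=(-1)^t\sqbinom{t-a-1}{t},\qquad
\sum_t v^{(a+b)t}\sqbinom at\sqbinom b{g-t}=v^{ag}\sqbinom{a+b}{g}.
\end{equation}

Fix $i$, write $q=q_i$, and let $d\ge0$. Let $\Lambda_d$ be the module of functions $\Z\to\Bbbk$ annihilated by $\prod_{e=0}^d(\tau-q^{d-2e})$, where $\tau$ is translation by $1$. Such a function is determined by its values at any $d+1$ consecutive integers, and these values are arbitrary.

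\begin{lem}\label{lem:Lambda}
The functions $s\mapsto\sqbinom{c\pm s}{d}_i$, $c\in\Z$, lie in $\Lambda_d$. Each of the following families is a basis of $\Lambda_d$:

{\rm(a)} the functions $p_a(s)=q^{(d-a)s}\sqbinom sa_i$, for $0\le a\le d$;

{\rm(b)} the functions $s\mapsto\sqbinom{c-s}{d}_i$, for any $d+1$ consecutive integers $c$.
\end{lem}

\begin{proof}
Over $\Q(v)$ the function $\sqbinom{c\pm s}{a}$ of $s$ is a linear combination of the $v^{es}$ with $e\in\{a,a-2,\dots,-a\}$. So all the listed functions satisfy the recurrence over $\A$, hence over $\Bbbk$. We have $\sqbinom ka=0$ for $0\le k<a$, and $\sqbinom aa=1$. Therefore the values of each family at $d+1$ suitable consecutive integers form a triangular matrix with units on the diagonal.
\end{proof}

\section{The algebra $\Schur(\pi)$}\label{sec:algebra}\noindent
Throughout this section $\pi$ is an arbitrary saturated subset of $\X^+$.

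\subsection{Definition}\label{ss:def}
Consider the quiver with vertex set $\X$ and arrows $E_i^{(a)}\colon\mu\to\mu+a\alpha_i$ and $F_i^{(a)}\colon\mu\to\mu-a\alpha_i$, for $i\in I$ and $a\ge1$. Write $1_\mu$ for the trivial path at $\mu$, and compose paths from right to left. By convention $E_i^{(0)}=F_i^{(0)}=1$, and $E_i^{(a)}=F_i^{(a)}=0$ for $a<0$. The algebra $\Schur(\pi)$ is the quotient of the path algebra over $\Bbbk$ by the following relations, for $a,b\ge0$:

\smallskip
(a)\quad $1_\mu=0$ for $\mu\notin W\pi$;

(b)\quad $E_i^{(a)}E_i^{(b)}1_\mu=\sqbinom{a+b}{a}_iE_i^{(a+b)}1_\mu$, and likewise for $F_i$;

(c)\quad $E_i^{(a)}F_j^{(b)}1_\mu=F_j^{(b)}E_i^{(a)}1_\mu$ for $i\ne j$;

(d)\quad $E_i^{(a)}F_i^{(b)}1_\mu=\sum_{t\ge0}\sqbinom{a-b+\mu_i}{t}_iF_i^{(b-t)}E_i^{(a-t)}1_\mu$;

(e)\quad $F_i^{(b)}E_i^{(a)}1_\mu=\sum_{t\ge0}\sqbinom{b-a-\mu_i}{t}_iE_i^{(a-t)}F_i^{(b-t)}1_\mu$.

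\smallskip\noindent
It has an identity element when $W\pi$ is finite. In general, every $\Schur(\pi)$-module $Y$ is required to be the direct sum of its weight spaces $Y_\mu=1_\mu Y$.

\subsection{}
There is an anti-involution $*$ of $\Schur(\pi)$ that fixes each $1_\mu$ and exchanges $E_i^{(a)}$ with $F_i^{(a)}$. It turns a left module $Y$ into a right module $Y^*$. For saturated $\pi'\subseteq\pi$ there is a quotient map $p_{\pi,\pi'}\colon\Schur(\pi)\to\Schur(\pi')$. The \emph{Weyl module} of highest weight $\lambda\in\pi$ is
\[
\Delta(\lambda)=\Schur(\pi_\lambda)1_\lambda,
\]
on which $\Schur(\pi)$ acts through $p_{\pi,\pi_\lambda}$.

\subsection{}
By a \emph{module}, without qualification, we mean an $\X$-graded $\Bbbk$-module with operators $E_i^{(a)},F_i^{(a)}$ of degrees $\pm a\alpha_i$ that satisfy (b)--(e). Thus an $\Schur(\pi)$-module is a module with weights in $W\pi$. Exchanging $E$ with $F$ and negating all weights turns a module $Y$ into a module $Y^\omega$.

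An \emph{$i$-module} is an $\X_\Q$-graded $\Bbbk$-module with integral $i$-weights, on which all the $E_j^{(a)}$ and the $F_i^{(a)}$ act, subject to those of the relations (b)--(e) that involve only these operators. It is \emph{bounded} if each $i$-string contains finitely many of its weights. A module is \emph{bounded} if it is a bounded $i$-module for every $i$.

Let $\E$ be the unital algebra generated by the symbols $E_i^{(a)}$, subject only to the relations (b) without the idempotent. Modules over $\E$ and its quotients are always $\X_\Q$-graded. A graded $\Bbbk$-module is a \emph{lattice} if it has finitely many weights and its weight spaces are free of finite rank.

\section{The rank 1 case}\label{sec:rank1}\noindent
In this section $I=\{i\}$, and we omit the index $i$. All weights of a given module are assumed to lie in one string, and we identify them with their $i$-weights. So they are integers of one parity. We write $M[c]$ for the $\E$-module $M$ with all weights increased by $c$.

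\subsection{}
The elements $F^{(b)}E^{(a)}1_n$ span the algebra defined by \ref{ss:def}(b), (d), (e). They form a basis, since over $\A$ their images in the modified quantum group of $\mathfrak{sl}_2$ are linearly independent \cite[23.1--23.2]{Lusztig}. So the module induced from an $\E$-module $M$ is $\widetilde M=\bigoplus_{b\ge0}F^{(b)}\otimes M$, with
\begin{equation}\label{eq:induced}
E^{(a)}(F^{(b)}\otimes x)=\sum_{t\ge0}\sqbinom{a-b+m}{t}F^{(b-t)}\otimes E^{(a-t)}x\qquad(x\in M_m).
\end{equation}

\begin{lem}\label{lem:top}
Let $V\ne0$ be a bounded module with largest weight $n$. Then $n\ge0$, and the smallest weight of $V$ is $-n$.
\end{lem}

\begin{proof}
Let $0\ne x\in V_n$. Then $E^{(a)}F^{(a)}x=\sqbinom nax$, and this vanishes for large $a$. Suppose $n=-d-1<0$. By \eqref{eq:binom} the sequence $\sqbinom{a+d}{d}x$ vanishes for large $a$. It satisfies the recurrence defining $\Lambda_d$, so it vanishes for $a=0$, a contradiction. Hence $n\ge0$ and $E^{(n)}F^{(n)}x=x$, so $-n$ is a weight. Applying this also to $V^\omega$ gives the result.
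\end{proof}

\subsection{}
Let $M$ be an $\E$-module with finitely many weights, and let $n$ be an integer of their parity. Define a map $\kappa_n\colon\bigoplus_{m\le-n-2}M_m\to\widetilde M_n$ by
\[
\kappa_n(x)=\sum_{u\ge0}(-1)^uq^{du}F^{(u-\delta)}\otimes E^{(u)}x\qquad(x\in M_m),
\]
where $d=-\frac{m+n}{2}-1\ge0$ and $\delta=\frac{n-m}2$.

\begin{lem}\label{lem:kappa}
Let $h$ be any upper bound for the weights of $M$, and let $K$ be the submodule of $\widetilde M$ generated by the weight spaces of weight $<-h$. Then $K_n$ is the image of $\kappa_n$. In particular $K$ does not depend on $h$.
\end{lem}

\begin{proof}
The sum of those weight spaces is stable under the $F^{(b)}$, so it generates $K$ over $\E$. Hence $K_n$ is spanned by the elements
\[
E^{(a)}(F^{(a-\delta)}\otimes x)=\sum_{u\ge0}\sqbinom{\sigma}{a-u}F^{(u-\delta)}\otimes E^{(u)}x,
\]
where $x\in M_m$, $\delta=\frac{n-m}2$, $\sigma=\frac{n+m}{2}$, $a\ge\max(0,\delta)$ and $n-2a<-h$. If $E^{(u)}x\ne0$ then $m+2u\le h<2a-n$, so $a-u>\sigma$. Thus the element vanishes when $\sigma\ge0$. When $\sigma=-d-1<0$, it equals
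\[
(-1)^a\sum_{u\ge0}(-1)^up(u)F^{(u-\delta)}\otimes E^{(u)}x,\qquad p(u)=\sqbinom{a+d-u}{d}.
\]
As $a$ varies, these functions $p$ span $\Lambda_d$, by Lemma \ref{lem:Lambda}(b). So we may replace them by the functions $p_e$, $0\le e\le d$, of Lemma \ref{lem:Lambda}(a). Since $\sqbinom ueE^{(u)}=E^{(u-e)}E^{(e)}$, the sum for $p=p_e$ is a unit times $\kappa_n(E^{(e)}x)$. The case $e=0$ gives $\kappa_n(x)$ itself.
\end{proof}

\subsection{The functor $D$}\label{ss:D}
Put $DM=\widetilde M/K$ and $LM=\bigoplus_n\ker\kappa_n$. We call $M$ \emph{acyclic} if $LM=0$. The module $DM$ is bounded. By Lemma \ref{lem:top}, any $\E$-linear map from $M$ to a bounded module extends uniquely to a module map from $DM$.

The source and target of $\kappa_n$ are exact functors of $M$. So a short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
\begin{equation}\label{eq:six}
0\to LM'\to LM\to LM''\to DM'\to DM\to DM''\to0.
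\end{equation}
If $M$ is acyclic and both $M$ and $DM$ are lattices, then
\begin{equation}\label{eq:rank}
\rk(DM)_n=\sum_{m\ge n}\rk M_m-\sum_{m\le-n-2}\rk M_m .
\end{equation}

The rule $F^{(b)}\otimes x\mapsto F^{(b-1)}\otimes x$ defines a surjection $\theta\colon\widetilde{M[1]}\to\widetilde M[-1]$ with kernel $1\otimes M[1]$. It is $\E$-linear by \eqref{eq:induced}. The map $\kappa_n$ for $M[1]$ and the map $\kappa_{n+1}$ for $M$ have the same source, and $\theta$ carries the first to the second. The snake lemma gives an exact sequence
\begin{equation}\label{eq:shift}
0\to L(M[1])\to(LM)[-1]\to M[1]\to D(M[1])\to(DM)[-1]\to0.
\end{equation}
In particular, if $M$ is acyclic then so is $M[1]$.

\begin{lem}\label{lem:bounded}
Let $V$ and $V'$ be bounded modules.

{\rm(a)} $D(V[-c])=0$ for $c\ge1$.

{\rm(b)} The natural map $V\to DV$ is an isomorphism of modules. Every $\E$-linear map $V\to V'$ is a module map.

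{\rm(c)} A linear map $V\to V'$ that commutes with all $F^{(b)}$ and raises weights by $c\ge1$ is zero.

{\rm(d)} If $V$ is a lattice, then $V[c]$ is acyclic for all $c\ge-1$.
\end{lem}

\begin{proof}
(a) We use induction on the largest weight $n$ of $V$. By \ref{ss:def}(e), $V''=\E V_{-n}$ is a submodule. By Lemma \ref{lem:top}, $V/V''$ is zero or has a smaller largest weight. The module $D(V''[-c])$ is generated by vectors of weight $-n-c$ and has no weight above $n-c$, so it is zero by Lemma \ref{lem:top}. Now apply \eqref{eq:six}.

(b) By (a) and \eqref{eq:shift}, the map $V\to DV$ is onto. The identity of $V$ extends to a module map $DV\to V$, which is therefore its inverse. The second claim follows from the universal property of $DV$.

(c) Such a map is a graded $\E$-linear map $V^\omega[-c]\to V'^\omega$, so it vanishes by (a).

(d) By (a), the map $\kappa_n$ for $V[-1]$ is a surjection $\bigoplus_{m\le-n-1}V_m\to\bigoplus_{m\ge n+1}V_m$. The same statement for $V^\omega$ gives a surjection in the opposite direction. So these two free modules have the same finite rank, and $\kappa_n$ is bijective. Thus $V[-1]$ is acyclic, and \eqref{eq:shift} gives the rest.
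\end{proof}

\section{Quantum Serre relations}\label{sec:Serre}\noindent
We return to arbitrary rank. The higher order Serre relations will turn out to hold in every bounded module. They are what is needed to apply the functor $D$ in one direction $i$ while keeping the action of the other $E_j^{(a)}$.

\subsection{}\label{ss:B}
Let $i\ne j$, $n,d\ge0$ and $m=d+1-na_{ij}$. For $p\in\Lambda_d$ (formed with $q_i$) put
\[
\sigma_{ij}(n,d;p)=\sum_{s=0}^m(-1)^sp(s)\,E_i^{(m-s)}E_j^{(n)}E_i^{(s)}\in\E.
\]
We write $\sigma_{ij}(n,d)$ when $p(s)=q_i^{ds}$. Up to units these are the elements of \cite[7.1.1]{Lusztig}, and $\sigma_{ij}(0,d)=0$ by \cite[1.3.4]{Lusztig}. Let $\J$ be the two-sided ideal generated by all $\sigma_{ij}(n,d)$, and put
\[
\B=\E/\J .
\]
The element $\sigma_{ij}(n,d;p_a)$ is a unit times $\sigma_{ij}(n,d-a)E_i^{(a)}$. So by Lemma \ref{lem:Lambda}(a), $\J$ contains every $\sigma_{ij}(n,d;p)$.

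Let $\B_i$ be the span of the $E_i^{(a)}$ in $\B$. The first and last coefficients of $\sigma_{ij}(n,d)$ are units. Induction on the exponent of $E_i$ therefore gives, with $k=-na_{ij}$,
\begin{equation}\label{eq:straight}
E_j^{(n)}\B_i\subseteq\sum_{a\le k}\B_iE_j^{(n)}E_i^{(a)},\qquad
\B_iE_j^{(n)}\subseteq\sum_{a\le k}E_i^{(a)}E_j^{(n)}\B_i .
\end{equation}

\begin{lem}\label{lem:commute}
Let $y$ be a vector of weight $\mu$ in an $l$-module. Then $\J F_l^{(b)}y\subseteq\sum_{b'}F_l^{(b')}\J y$. For $l=i$ we have, more precisely,
\begin{equation}\label{eq:commute}
\sigma_{ij}(n,d)F_i^{(b)}y=\sum_{g=0}^dq_i^{-g(\mu_i-b+1)}\sqbinom dg_iF_i^{(b-g)}\sigma_{ij}(n,d-g)\,y .
\end{equation}
\end{lem}

\begin{proof}
By \ref{ss:def}(c), (d) we can move the $F_l^{(b)}$ to the left past any element of $\E$. So it suffices to treat a generator $\sigma_{ij}(n,d)$ of $\J$. There is nothing to prove if $l\notin\{i,j\}$.

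Let $l=i$. Apply \ref{ss:def}(d) first to $E_i^{(s)}$, with summation index $t$, and then to $E_i^{(m-s)}$, with summation index $g-t$. Put $s'=s-t$ and $x=s'-b+\mu_i$. The coefficient of $F_i^{(b-g)}E_i^{(m-g-s')}E_j^{(n)}E_i^{(s')}y$ is
\[
\sum_{t=0}^g(-1)^{s'+t}q_i^{d(s'+t)}\sqbinom{x+t}{t}_i\sqbinom{x+d+1}{g-t}_i .
\]
Since $(-1)^t\sqbinom{x+t}t=\sqbinom{-x-1}t$, the second identity of \eqref{eq:binom} shows that this equals $(-1)^{s'}q_i^{ds'-(x+1)g}\sqbinom dg_i$. This proves \eqref{eq:commute}.

Let $l=j$. One application of \ref{ss:def}(d) gives
\[
\sigma_{ij}(n,d)F_j^{(b)}y=\sum_{t=0}^nF_j^{(b-t)}\sigma_{ij}(n-t,d-ta_{ij};f_t)\,y,
\]
where $f_t(s)=q_i^{ds}\sqbinom{n-b+\mu_j+sa_{ji}}{t}_j$, provided that $f_t\in\Lambda_{d-ta_{ij}}$. To check this we may work in the integral group ring of the abelian group with generators $q_i,q_j$ and the single relation \eqref{eq:param}. There $q_j$ has infinite order, so $\prod_{e=1}^t(q_j^e-q_j^{-e})$ is not a zero divisor. After multiplication by this element, $f_t$ is a linear combination of the functions
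\[
q_i^{ds}q_j^{ua_{ji}s}=q_i^{(d+ua_{ij})s},\qquad u\in\{t,t-2,\dots,-t\},
\]
and each of these lies in $\Lambda_{d-ta_{ij}}$.
\end{proof}

\begin{thm}\label{thm:Serre}
The ideal $\J$ annihilates every bounded module.
\end{thm}

\begin{proof}
We show by induction on $d$ that $\sigma_{ij}(n,d)$ acts as zero. By \eqref{eq:commute} and the inductive hypothesis, it commutes with all $F_i^{(b)}$. It maps each $i$-string into an $i$-string, and raises $i$-weights by $2m+na_{ij}>0$. So it vanishes by Lemma \ref{lem:bounded}(c).
\end{proof}

\subsection{The functors $D_i$}\label{ss:Di}
Let $M$ be a $\B$-module with integral $i$-weights. Form $\widetilde M=\bigoplus_bF_i^{(b)}\otimes M$ on each $i$-string as in Section \ref{sec:rank1}, and let $E_j^{(n)}$ act as $1\otimes E_j^{(n)}$ for $j\ne i$. Then $\widetilde M$ is an $i$-module, and it is a $\B$-module by Lemma \ref{lem:commute}.

Suppose that $M$ has finitely many weights, and let $h$ bound its $i$-weights from above. Write $\widetilde M_{<-h}$ for the sum of the weight spaces of $i$-weight $<-h$. By Lemma \ref{lem:kappa}, $K=\B_i\widetilde M_{<-h}$ is independent of $h$. By \eqref{eq:straight},
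\[
E_j^{(n)}\B_i\widetilde M_{<-h-k}\subseteq\B_i\widetilde M_{<-h}\qquad(k=-na_{ij}).
\]
So $K$ is stable under $\B$. Hence $D_iM=\widetilde M/K$ is a bounded $i$-module and a $\B$-module, with finitely many weights. On each $i$-string it is the module $DM$ of \ref{ss:D}. Any $\E$-linear map from $M$ to a bounded $i$-module extends uniquely to a map of $i$-modules from $D_iM$.

For $\zeta\in\X_\Q$ let $M[\zeta]$ denote $M$ with all weights translated by $\zeta$; we call it a \emph{shift} of $M$. The functor $D_i$ commutes with the shifts for which $\zeta_i=0$. In \eqref{eq:six} and \eqref{eq:shift}, with $[\pm1]$ read as $[\pm\alpha_i/2]$, the maps between terms not involving $L$ are $\B$-linear.

\begin{lem}\label{lem:verma}
Let $\B z$ be the free $\B$-module on a generator $z$ of weight $\mu$, where $\mu_i\in\Z$. Then $\B z$ is an $i$-module in such a way that $F_i^{(b)}z=0$ for $b>0$. If $\mu_i=-m\le0$, then $\sum_{a>m}\B E_i^{(a)}z$ is an $i$-submodule, and the quotient by it is bounded.
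\end{lem}

\begin{proof}
In $\widetilde{\B z}$ we have $u(F_i^{(b)}\otimes z)=F_i^{(b)}\otimes uz$ plus terms with smaller $b$, for any $u\in\B$. So $\widetilde{\B z}$ is a free $\B$-module on the elements $F_i^{(b)}\otimes z$. Those with $b>0$ generate an $i$-submodule, by \ref{ss:def}(b), (c), (e), and the quotient is $\B z$.

If $\mu_i=-m$ then $F_i^{(b)}E_i^{(a)}z=\sqbinom{b-a+m}{b}_iE_i^{(a-b)}z$. This vanishes when $a>m\ge a-b$, so we have an $i$-submodule. By \eqref{eq:straight} the quotient is spanned by the monomials
\[
E_i^{(a_0)}E_{j_1}^{(n_1)}E_i^{(a_1)}\cdots E_{j_r}^{(n_r)}E_i^{(a_r)}z
\]
with $j_l\ne i$, $a_{l-1}\le-n_la_{ij_l}$ and $a_r\le m$. On a given $i$-string the sum $\sum_ln_la_{ij_l}$ is constant, so $\sum_la_l$ is bounded.
\end{proof}

\section{Demazure modules for rational weights}\label{sec:demazure}\noindent
This section contains the main argument. Although we need its conclusion only for integral weights, the induction passes through non-integral ones.

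\subsection{}
For $\xi\in T$ let $M(\xi)$ be the quotient of the free $\B$-module on a generator of weight $\xi$ by the submodule generated by all weight spaces with weight outside $\Omega(\xi)$. If $\xi$ is dominant, then $M(\xi)=\Bbbk$.

Let $M$ be a $\B$-module with finitely many weights, all in one coset of $\Z\Pi$. Its $i$-weights have a common fractional part $c\in[0,1)$. Put $\gamma=c\alpha_i/2$. The shift $M[-\gamma]$ rounds every $i$-weight down to an integer. We define
\[
\Theta_iM=\big(D_i(M[-\gamma])\big)[-\gamma],
\]
and we call $M$ \emph{$i$-acyclic} if $M[-\gamma]$ is acyclic on every $i$-string. By \eqref{eq:six}, $\Theta_i$ is exact on any filtration with $i$-acyclic subquotients, and a module with such a filtration is $i$-acyclic.

\begin{prop}\label{prop:reflect}
Each $M(\xi)$ has finitely many weights. If $\xi_i\ge0$, then
\[
M(s_i\xi)\cong\Theta_iM(\xi).
\]
The generator of $M(s_i\xi)$ corresponds to $F_i^{(m)}\otimes x$, where $m=\fl{\xi_i}$ and $x$ is the generator of $M(\xi)$.
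\end{prop}

\begin{proof}
It suffices to construct the isomorphism when $M(\xi)$ has finitely many weights; the first claim then follows by induction on $\ell(\xi)$. Write $\xi_i=m+c$, $\gamma=c\alpha_i/2$ and $\Omega=\Omega(\xi)=\Omega(s_i\xi)$. Call a weight $\nu$ \emph{good} if both $\nu+\gamma$ and $\nu-\gamma$ lie in $\Omega$. Since $\Omega$ is convex and $s_i$-stable, we have:

\smallskip\noindent
$(*)$ if $\nu_i\ge0$ and $\nu+\gamma\in\Omega$, or if $\nu_i\le0$ and $\nu-\gamma\in\Omega$, then every point of $[\nu,s_i\nu]$ is good.

\smallskip
Put $V=D_i(M(\xi)[-\gamma])$. By Lemma \ref{lem:top}, every weight of $V$ lies in $[\nu,s_i\nu]$ for some weight $\nu$ of $M(\xi)[-\gamma]$ with $\nu_i\ge0$. So all weights of $V$ are good. The image of $x$ in $V$ has $i$-weight $m$, and by \eqref{eq:extreme} there is no higher weight in its $i$-string. Hence $z'=F_i^{(m)}x$ satisfies $E_i^{(m)}z'=x$, and $F_i^{(b)}z'=0$ for $b>0$. It follows that $\B z'$ is an $i$-submodule containing $x$, so $\B z'=V$. The weight of $z'$ is $s_i\xi+\gamma$. Thus there is a surjection of $\B$-modules
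\[
\phi\colon M(s_i\xi)[\gamma]\to V
\]
sending the generator $z$ to $z'$.

By \eqref{eq:extreme}, $s_i\xi+a\alpha_i\notin\Omega$ for integers $a>m$. So $M(s_i\xi)[\gamma]$ is a quotient of the bounded $i$-module $Z=\B z/\sum_{a>m}\B E_i^{(a)}z$ of Lemma \ref{lem:verma}. Let $Z^-$ be the sum of the $Z_\nu$ with $\nu_i\le0$ and $\nu-\gamma\notin\Omega$. By $(*)$, $Z^-$ is stable under the $F_i^{(b)}$. So $Z'=Z/\B Z^-$ is a bounded $i$-module. The lowest weight $\nu$ of $Z'$ in any $i$-string has $\nu_i\le0$, and hence $\nu-\gamma\in\Omega$. By Lemma \ref{lem:top} and $(*)$, all weights of $Z'$ are good.

This has two consequences. First, $Z'=M(s_i\xi)[\gamma]$. Second, there is a $\B$-linear map $M(\xi)[-\gamma]\to Z'$ sending $x$ to $E_i^{(m)}z$. It extends to a map of $i$-modules $\psi\colon V\to Z'$. Now $\psi\phi(z)=F_i^{(m)}E_i^{(m)}z=z$, so $\phi$ is injective.
\end{proof}

\begin{cor}\label{cor:floors}
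{\rm(a)} Let $\xi^+=\xi^0,\xi^1,\dots,\xi^r=\xi$ be a sequence with $\xi^k=s_{i_k}\xi^{k-1}$ and $(\xi^{k-1})_{i_k}>0$. Up to a shift, $M(\xi)$ depends only on the indices $i_k$ and the integers $\fl{(\xi^{k-1})_{i_k}}$.

{\rm(b)} If $\xi_i\le0$, any shift of $M(\xi)$ whose generator has $i$-weight $\lceil\xi_i\rceil$ is the restriction of a bounded $i$-module.
\end{cor}

\begin{proof}
For (a), apply the proposition $r$ times. For (b), apply it to $s_i\xi$.
\end{proof}

\subsection{}
By part (a), the $\B$-module
\[
Q(\xi)=M(t\xi)[(1-t)\xi]
\]
is independent of the rational number $t<1$, provided $t$ is close enough to $1$. It is generated by a vector of weight $\xi$.

\begin{lem}\label{lem:Q}
Let $\eta\in T$. Suppose that $M(t\eta)$ is an $i$-acyclic lattice for $t<1$ close to $1$. Then $Q(\eta)$ is an $i$-acyclic lattice. Moreover:

{\rm(a)} if $\eta_i<0$, then $\Theta_iQ(\eta)=0$;

{\rm(b)} if $\eta_i$ is a positive integer, there is an exact sequence
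\[
0\to Q(\eta)\to\Theta_iQ(\eta)\to Q(s_i\eta)\to0;
\]

{\rm(c)} in all other cases $\Theta_iQ(\eta)\cong Q(s_i\eta)$.
\end{lem}

\begin{proof}
Let $M\langle n\rangle$ denote a shift of $M(t\eta)$ whose generator has $i$-weight $n$. Put $m=\fl{\eta_i}$, so that $\Theta_iQ(\eta)$ is a shift of $D_iM\langle m\rangle$. We have $\fl{t\eta_i}=m-1$ in case (b), and $\fl{t\eta_i}=m$ otherwise. So $M\langle m\rangle$ is acyclic, by the hypothesis and \eqref{eq:shift}.

In case (a), $\lceil t\eta_i\rceil=m+1$. Thus $M\langle m+1\rangle$ is a bounded $i$-module by Corollary \ref{cor:floors}(b), and $D_iM\langle m\rangle=0$ by Lemma \ref{lem:bounded}(a).

In the other two cases, Proposition \ref{prop:reflect} shows that $D_iM\langle\fl{t\eta_i}\rangle$ is a shift of $M(ts_i\eta)$, hence of $Q(s_i\eta)$. This gives (c) up to a shift, and it gives (b) up to a shift on applying \eqref{eq:shift} to the acyclic module $M\langle m-1\rangle$. In both cases the generator of $Q(s_i\eta)$ is the image of $F_i^{(m)}\otimes x\in\Theta_iQ(\eta)$, where $x$ generates $Q(\eta)$. This vector has weight $s_i\eta$, so the shift is zero.
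\end{proof}

\begin{thm}\label{thm:demazure}
Let $\xi\in T$.

{\rm(a)} $M(\xi)$ has a finite filtration with subquotients of the form $Q(\eta)$, where $\eta\in W\xi$ and $\ell(\eta)\le\ell(\xi)$.

{\rm(b)} $M(\xi)$ is a lattice.

{\rm(c)} $M(\xi)$ is $i$-acyclic for every $i$.
\end{thm}

\begin{proof}
We prove the theorem for all $\xi$ with $\ell(\xi)\le r$ by induction on $r$.

We begin with (a). If $\xi$ is dominant, then $M(\xi)=Q(\xi)$. Otherwise $M(\xi)\cong\Theta_iM(s_i\xi)$ for some $i$ with $\xi_i<0$. By induction $M(s_i\xi)$ is filtered by modules $Q(\eta)$ with $\ell(\eta)<r$, and Lemma \ref{lem:Q} applies to each of them. They are $i$-acyclic, so $M(\xi)$ is filtered by the $\Theta_iQ(\eta)$. The same lemma refines this to a filtration of the required form.

For (b) and (c) we use a second induction, on the nonnegative integer
\[
\chi(\xi)=\sum\fl{\eta_j},
\]
where the sum is over the finitely many pairs $(\eta,j)$ with $\eta\in W\xi$, $\ell(\eta)\le r$ and $\eta_j>0$. This number depends only on the orbit of $\xi$. We first prove (b), together with (c) for those $i$ with $\xi_i\ge0$.

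If $\chi(\xi)=0$, then Proposition \ref{prop:reflect} and Lemma \ref{lem:bounded}(b) show that $M(\xi)=\Bbbk$. It is $i$-acyclic when $\xi_i\ge0$, by Lemma \ref{lem:bounded}(d) for the trivial module.

If $\chi(\xi)>0$, let $s\in(0,1]$ be the largest of the ratios $\fl{\eta_j}/\eta_j$, and put $\xi'=s\xi$. Then $\fl{s\eta_j}=\fl{\eta_j}$ for all our pairs, whereas $\chi(t\xi')<\chi(\xi)$ for $0<t<1$. By the second induction and Lemma \ref{lem:Q}, each $Q(\eta)$ with $\eta\in W\xi'$ and $\ell(\eta)\le r$ is a lattice and is $i$-acyclic for all $i$. By (a), the same is true of $M(\xi')$. Now $M(\xi)$ is a shift of $M(\xi')$ by Corollary \ref{cor:floors}(a), so it is a lattice. If $\xi_i\ge0$ then $\fl{\xi_i}=\fl{\xi'_i}$, so $M(\xi)$ is $i$-acyclic.

Finally let $\xi_i<0$. By Corollary \ref{cor:floors}(b), rounding down the $i$-weights of $M(\xi)$ gives $V$ or $V[-\alpha_i/2]$ for a bounded $i$-module $V$. We have just shown that $V$ is a lattice. So $M(\xi)$ is $i$-acyclic by Lemma \ref{lem:bounded}(d).
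\end{proof}

\section{Weyl modules}\label{sec:weyl}\noindent
We now iterate the functors $D_i$ to obtain modules over $\Schur(\pi)$. In this section $\pi$ is upper finite and $\Schur=\Schur(\pi)$. Every $\Schur$-module is bounded, so it is a $\B$-module by Theorem \ref{thm:Serre}.

\begin{lem}\label{lem:weights}
Let $Y$ be a bounded module with weights in $\pi^\downarrow$. Every weight of $Y$ lies in $W\pi_\lambda$ for some dominant weight $\lambda$ of $Y$. In particular $Y$ is an $\Schur$-module. For saturated $\pi'\subseteq\pi$, the kernel of $p_{\pi,\pi'}$ is generated by the $1_\lambda$ with $\lambda\in\pi\smallsetminus\pi'$.
\end{lem}

\begin{proof}
Let $\nu$ be a weight of $Y$. We use induction on the number of elements of $\pi^\downarrow$ above $\nu$. There is nothing to prove if $\nu$ is dominant. If $\nu_i<0$, let $\nu'$ be the highest weight of $Y$ in the $i$-string of $\nu$. Then $\nu'\dom\nu$ and $\nu\in[\nu',s_i\nu']$ by Lemma \ref{lem:top}, and we conclude by \ref{ss:saturated}. For the last claim, take for $Y$ the quotient of $\Schur$ by the ideal generated by those idempotents. Its weights then lie in $W\pi'$.
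\end{proof}

\subsection{}\label{ss:Phi}
Fix a sequence $i_1,i_2,\dots$ in which every element of $I$ occurs infinitely often. Let $N$ be a $\B$-module with finitely many weights, all in $\pi^\downarrow$. Put
\[
N^0=N,\qquad N^r=D_{i_r}N^{r-1},\qquad\Phi N=\varinjlim N^r .
\]
For each $i$, the $N^r$ with $i_r=i$ are bounded $i$-modules. By Lemma \ref{lem:bounded}(b), the maps between them commute with the $F_i^{(b)}$. So $\Phi N$ is a module. Its weights lie in $\pi^\downarrow$, and Lemma \ref{lem:top}, applied to the $N^r$, shows that it is bounded. Thus it is an $\Schur$-module. The functor $\Phi$ is right exact and preserves direct sums, and by \ref{ss:Di}
\[
\Hom_\Schur(\Phi N,Y)=\Hom_\B(N,Y)
\]
for every $\Schur$-module $Y$.

For $\mu\in\X$, let $N(\mu)$ be the quotient of the free $\B$-module on a generator of weight $\mu$ by its weight spaces outside $\pi^\downarrow$. It has finitely many weights. Both $\Phi N(\mu)$ and $\Schur1_\mu$ represent the functor $Y\mapsto Y_\mu$, so $\Phi N(\mu)\cong\Schur1_\mu$. If $\lambda$ is maximal in $\pi$, then $N(\lambda)=M(\lambda)$. The construction of $\Phi$ does not involve $\pi$, so we may apply this to $\pi_\lambda$ as well. We obtain
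\begin{equation}\label{eq:Delta}
\Delta(\lambda)\cong\Phi M(\lambda),\qquad\text{and}\quad\Schur1_\lambda\cong\Delta(\lambda)\ \text{ if $\lambda$ is maximal in $\pi$}.
\end{equation}

\begin{prop}\label{prop:free}
Let $\lambda\in\X^+$. The weight spaces of $\Delta(\lambda)$ are free of finite rank, and their ranks do not depend on $\Bbbk$ or the $q_i$. Each $M(\lambda)^r$ is $i$-acyclic for all $i$.
\end{prop}

\begin{proof}
Let $\xi\in W\lambda$. If $\xi_i\ge0$, then $D_iM(\xi)\cong M(s_i\xi)$. If $\xi_i<0$, then $D_iM(\xi)\cong M(\xi)$ by Corollary \ref{cor:floors}(b) and Lemma \ref{lem:bounded}(b). So each $N^r=M(\lambda)^r$ is of the form $M(\xi)$. By Theorem \ref{thm:demazure} it is a lattice and is $i$-acyclic for all $i$. Its ranks are determined recursively by \eqref{eq:rank}.

We claim that for each $\mu$ the map $N^{r-1}_\mu\to N^r_\mu$ is onto for all large $r$. Use induction on the height of $\lambda-\mu$. Choose $r_0$ such that $N^{r_0}_\nu\to N^r_\nu$ is onto for all $r\ge r_0$ and all $\nu$ with $\mu\ldom\nu\ldomeq\lambda$. Let $r$ be so large that $i=i_r$ equals $i_{r'}$ for some $r'$ with $r_0\le r'<r$. The space $N^r_\mu$ is spanned by the images of the spaces $F_i^{(b)}\otimes N^{r-1}_{\mu+b\alpha_i}$, $b\ge0$. For $b>0$ this image comes from $F_i^{(b)}N^{r'}_{\mu+b\alpha_i}\subseteq N^{r'}_\mu$. This proves the claim.

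The ranks of the $N^r_\mu$ are therefore eventually constant. A surjection between free modules of equal finite rank is bijective, so $\Delta(\lambda)_\mu\cong N^r_\mu$ for large $r$.
\end{proof}

The next two proofs follow the usual pattern of highest weight theory; compare \cite{Donkin}.

\begin{lem}\label{lem:tor}
Let $\lambda,\nu\in\pi$.

{\rm(a)} If $Y$ is an $\Schur$-module with no weight $\dom\nu$, then $\Delta(\nu)^*\otimes_\Schur Y\cong Y_\nu$ and $\Tor_2^\Schur(\Delta(\nu)^*,Y)=0$.

{\rm(b)} $\Tor_2^\Schur(\Delta(\nu)^*,\Delta(\lambda))=0$. If $\nu\ne\lambda$, then $\Delta(\nu)^*\otimes_\Schur\Delta(\lambda)=0$.
\end{lem}

\begin{proof}
(a) Let $N'$ be the kernel of $N(\nu)\to M(\nu)$. All weights of $N'$ are $\dom\nu$. So there is an exact sequence $N_2\to N_1\to N'\to0$ in which $N_1$ and $N_2$ are direct sums of modules $N(\mu)$ with $\mu\dom\nu$. Since every $M(\nu)^r$ is acyclic, \eqref{eq:six} shows that the sequence $0\to N'\to N(\nu)\to M(\nu)\to0$ stays exact under each $D_{i_r}$ in turn, and hence under $\Phi$. We obtain an exact sequence
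\[
P_2\to P_1\to\Schur1_\nu\to\Delta(\nu)\to0,
\]
where $P_1$ and $P_2$ are direct sums of projectives $\Schur1_\mu$ with $\mu\dom\nu$. Apply $*$ and tensor with $Y$. Both $P_1^*\otimes_\Schur Y$ and $P_2^*\otimes_\Schur Y$ vanish, and (a) follows.

(b) Because of the anti-involution, both claims are symmetric in $\lambda$ and $\nu$. So we may assume that $\lambda\dom\nu$ is false. Then (a) applies to $Y=\Delta(\lambda)$, and $Y_\nu=0$ unless $\nu=\lambda$.
\end{proof}

\begin{prop}\label{prop:heredity}
If $\lambda$ is maximal in $\pi$, then multiplication
\[
\Schur1_\lambda\otimes_\Bbbk1_\lambda\Schur\to\Schur
\]
is injective.
\end{prop}

\begin{proof}
Fix $\mu\in\X$. We prove two statements for all upper finite $\pi$, by induction on the number of elements of $\pi$ that are $\domeq\mu$. The first is that $\Schur1_\lambda\otimes1_\lambda\Schur1_\mu\to\Schur1_\mu$ is injective for each maximal $\lambda$. The second is that $\Schur1_\mu$ has a finite filtration whose subquotients are Weyl modules. If the number is zero, then $\Schur1_\mu=0$.

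By \eqref{eq:Delta} and Proposition \ref{prop:free}, $R=1_\lambda\Schur1_\mu\cong\Delta(\lambda)_\mu$ is free of finite rank. It is zero unless $\lambda\domeq\mu$. So let $\lambda\domeq\mu$ be maximal in $\pi$, and put $\pi'=\pi\smallsetminus\{\lambda\}$ and $K=\Schur1_\lambda\Schur1_\mu$. Using Lemma \ref{lem:weights}, we have exact sequences
\[
0\to K\to\Schur1_\mu\to\Schur(\pi')1_\mu\to0,\qquad
0\to K'\to\Delta(\lambda)\otimes R\to K\to0,
\]
the second of which defines $K'$. By induction $\Schur(\pi')1_\mu$ is filtered by Weyl modules. Both statements will follow once we show that $K'=0$.

For every $\nu\in\pi$, Lemma \ref{lem:tor}(b) gives
\[
\Tor_1^\Schur(\Delta(\nu)^*,K)\cong\Tor_2^\Schur(\Delta(\nu)^*,\Schur(\pi')1_\mu)=0 .
\]
So $\Delta(\nu)^*\otimes_\Schur K'$ embeds in $\Delta(\nu)^*\otimes_\Schur\Delta(\lambda)\otimes R$, which is zero for $\nu\ne\lambda$. Suppose that $K'\ne0$, and let $\nu$ be a maximal weight of $K'$. It is dominant by Lemma \ref{lem:top}. It is not $\lambda$, since $\Delta(\lambda)_\lambda=\Bbbk1_\lambda$ and hence $K'_\lambda=0$. By Lemma \ref{lem:tor}(a), $K'_\nu\cong\Delta(\nu)^*\otimes_\Schur K'=0$, a contradiction.
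\end{proof}

\section{Constructing cellular bases of $\Schur(\pi)$}\label{sec:cellular}\noindent
Now $\pi$ is again an arbitrary saturated set, and $\Schur=\Schur(\pi)$.

\subsection{}\label{ss:glue}
For each $\lambda\in\pi$ choose any $\Bbbk$-basis of $\Delta(\lambda)$; one exists by Proposition \ref{prop:free}. Lift it in any way to a family of elements $x_s^\lambda\in\Schur1_\lambda$. Put
\[
C^\lambda_{s,t}=x^\lambda_s\,1_\lambda\,(x^\lambda_t)^*,
\]
and let $\mathcal C(\pi)$ be the family of all these elements. Clearly $(C^\lambda_{s,t})^*=C^\lambda_{t,s}$. As in \cite{GL}, but allowing infinite index sets, we call $\mathcal C(\pi)$ a \emph{cellular basis} if it is a basis and, for all $a\in\Schur$,
\begin{equation}\label{eq:cell}
aC^\lambda_{s,t}\equiv\sum_{s'}r_a(s',s)\,C^\lambda_{s',t}
\end{equation}
modulo the span of the $C^{\lambda'}_{s'',t''}$ with $\lambda'\dom\lambda$, where $r_a(s',s)\in\Bbbk$ is independent of $t$.

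\begin{lem}\label{lem:indep}
Consider a finite linear combination of members of $\mathcal C(\pi)$, and let $\lambda$ be minimal among the weights that occur in it with a nonzero coefficient. Then its image in $\Schur(\pi_\lambda)$ is nonzero. In particular $\mathcal C(\pi)$ is linearly independent.
\end{lem}

\begin{proof}
The map $p_{\pi,\pi_\lambda}$ kills the terms belonging to the other weights. The images of the $C^\lambda_{s,t}$ are linearly independent, by Proposition \ref{prop:heredity} for $\pi_\lambda$.
\end{proof}

\begin{prop}\label{prop:upper}
If $\pi$ is upper finite, then $\mathcal C(\pi)$ is a cellular basis.
\end{prop}

\begin{proof}
Let $\Schur[\dom\lambda]$ and $\Schur[\domeq\lambda]$ be the ideals generated by the $1_{\lambda'}$, $\lambda'\in\pi$, with $\lambda'\dom\lambda$ and $\lambda'\domeq\lambda$ respectively. By Lemma \ref{lem:weights}, $\Schur/\Schur[\dom\lambda]=\Schur(\pi')$ for a saturated set $\pi'$ in which $\lambda$ is maximal. So by \eqref{eq:Delta} the kernel of $\Schur1_\lambda\to\Delta(\lambda)$ lies in $\Schur[\dom\lambda]$.

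It follows that \eqref{eq:cell} holds modulo $\Schur[\dom\lambda]$, with $r_a$ the matrix of $a$ on $\Delta(\lambda)$. It also follows that the $C^\lambda_{s,t}$ span $\Schur[\domeq\lambda]$ modulo $\Schur[\dom\lambda]$. By induction on the number of elements of $\pi$ above $\lambda$, the ideal $\Schur[\domeq\lambda]$ is spanned by the $C^{\lambda'}_{s,t}$ with $\lambda'\domeq\lambda$, and similarly for $\Schur[\dom\lambda]$. Finally, $1_\mu\in\Schur[\domeq\mu^+]$ for every $\mu\in W\pi$, by Lemma \ref{lem:weights}. So $\mathcal C(\pi)$ spans $\Schur$.
\end{proof}

A \emph{component} will mean a connected component $J\subseteq I$ of the Dynkin diagram. We write $\Pi_J$ and $W_J$ for its simple roots and Weyl group.

\begin{lem}\label{lem:class}
Suppose that no element of $\pi$ has all its $j$-weights, $j\in J$, equal to zero for a component $J$ of affine type. If $\pi$ is not upper finite, then there are a weight $\mu\in\pi$ and a component $J$, of finite or affine type, with $\mu+\Z\Pi_J\subseteq W\pi$.
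\end{lem}

\begin{proof}
Some set $\nu+\N\Pi$ contains infinitely many elements of $\pi$. By Dickson's lemma, $\pi$ contains an infinite chain $\mu\ldom\lambda^1\ldom\lambda^2\ldom\cdots$. For some component $J$, the parts $\beta^k\in\N\Pi_J$ of the differences $\lambda^k-\mu$ are unbounded. The weight $\mu+\beta^k$ is dominant and $\ldomeq\lambda^k$, so it lies in $\pi$.

Let $u$ be a real limit point of the vectors $\beta^k/\hgt\beta^k$. It is a nonzero combination of $\Pi_J$ with nonnegative coefficients, and its $j$-weights are nonnegative for $j\in J$. By Lemma 4.3 and Theorem 4.3 of \cite{Kac}, all its coefficients are positive and $J$ is of finite or affine type. So all coefficients of $\beta^k$ tend to infinity, and $\pi$ contains every dominant element of $\mu+\Z\Pi_J$. If $J$ is affine, then $\mu$ has positive level on $J$ by hypothesis. In either case every element of $\mu+\Z\Pi_J$ is $W_J$-conjugate to a dominant one \cite[Proposition 5.8]{Kac}.
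\end{proof}

\begin{thm}\label{thm:main}
Let $(a_{ij})$ be any generalized Cartan matrix, $\Bbbk$ any nonzero commutative ring with units $q_i$ satisfying \eqref{eq:param}, and $\pi$ any saturated subset of $\X^+$. For any choice of bases and lifts in \ref{ss:glue}, the family $\mathcal C(\pi)$ is linearly independent, and the following are equivalent:

{\rm(a)} $\pi$ has finite strings;

{\rm(b)} $\mathcal C(\pi)$ spans $\Schur(\pi)$;

{\rm(c)} $\mathcal C(\pi)$ is a cellular basis of $\Schur(\pi)$ with respect to $*$.
\end{thm}

\begin{proof}
Linear independence is Lemma \ref{lem:indep}. For the equivalence we use induction on $|I|$. The algebra $\Schur$ is a direct sum of ideals indexed by the cosets of $\Z\Pi$, so we may assume that $\pi$ lies in one coset.

Suppose that some element of $\pi$ vanishes on the coroots of an affine component $J$. The level on $J$ is constant on the coset, so all elements of $\pi$, and hence of $W\pi$, vanish on these coroots. The generators $E_j^{(a)}$ and $F_j^{(a)}$ with $j\in J$, $a\ge1$, are then zero in $\Schur$. Deleting $J$ from $I$ changes neither $W\pi$, nor $\Schur$, nor the Weyl modules, nor condition (a). It weakens the order on $\pi$, which only strengthens (c). The theorem follows by induction in this case.

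So we may assume the hypothesis of Lemma \ref{lem:class}. If $\pi$ is upper finite, all three conditions hold by Proposition \ref{prop:upper}. Otherwise $\mu+\Z\Pi_J\subseteq W\pi$ for some $\mu\in\pi$ and some component $J$. Then (a) fails, and it remains to show that (b) fails.

Apply Lemma \ref{lem:verma} to the Cartan matrix indexed by $J$, for every $j\in J$, with generator of weight $-\mu$, and twist by $\omega$. This gives a module $Y'$ for $J$ with weights in $\mu-\N\Pi_J$, containing a vector $y'$ of weight $\mu$ with $F_j^{(b)}y'\ne0$ for all $j\in J$ and $b\ge0$. Let $Y''$ be the Weyl module of highest weight $\mu$ for $I\smallsetminus J$. Then $Y=(Y'\otimes Y'')[-\mu]$ is a module for $I$, and its weights are $\ldomeq\mu$. Each of them is conjugate under $W_J\times W_{I\smallsetminus J}$ to a dominant weight lying below an element of $\pi\cap(\mu+\Z\Pi_J)$. So $Y$ is an $\Schur$-module.

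Take $j\in J$ and put $a=F_j^{(\mu_j+1)}1_\mu$. This element acts nontrivially on $Y$, and by \eqref{eq:extreme} it is zero in $\Schur(\pi_\mu)$. Suppose that $a$ is a linear combination of members of $\mathcal C(\pi)$, and let $\lambda$ be any minimal weight occurring in it. By Lemma \ref{lem:indep}, $a$ is nonzero in $\Schur(\pi_\lambda)$, which forces $\lambda\dom\mu$. So every weight that occurs is $\dom\mu$. Then $a$ annihilates $Y$, a contradiction.
\end{proof}

\begin{cor}
The family $\mathcal C(\pi)$ is a cellular basis whenever $\pi$ is a finite union of sets $\pi_\lambda$. If every component is of indefinite type, it is a cellular basis for every saturated $\pi$, including $\pi=\X^+$.
\end{cor}

\begin{proof}
In both cases $\pi$ is upper finite; in the second, this follows from Lemma \ref{lem:class}.
\end{proof}

\begin{rmk}
Some condition such as \eqref{eq:param} is needed. The proof of Theorem \ref{thm:Serre} does not use it. In type $A_2$, let $y$ be the generator of $\Delta(\lambda)$, where $\lambda_1=2$ and $\lambda_2=0$. Then
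\[
0=\sigma_{12}(1,0)F_2F_1^{(2)}y=(q_2+q_2^{-1}-q_1-q_1^{-1})\,y .
\]
So $\Delta(\lambda)$ cannot be a nonzero free module unless $q_1+q_1^{-1}=q_2+q_2^{-1}$.
\end{rmk}

\section{Presentations of the integral forms}\label{sec:pres}\noindent
As an application we compare $\B$ and $\Schur(\pi)$ with the usual integral forms. Those are defined as subalgebras of algebras over $\Q(v)$, so the point is that our presentations introduce no torsion.

\begin{prop}\label{prop:Bfree}
The homogeneous components $\B_\nu$, $\nu\in\N\Pi$, are free of finite rank over $\Bbbk$. Their ranks do not depend on $\Bbbk$ or the $q_i$.
\end{prop}

\begin{proof}
The algebra $\B$ does not depend on $\X$. So we may assume that there is $\lambda\in\X^+$ with $\lambda_i\ge\hgt\nu$ for all $i$. Let $z$ have weight $-\lambda$. By Lemma \ref{lem:verma} and \ref{ss:def}(c),
\[
Y=\B z\Big/\sum_{i}\sum_{a>\lambda_i}\B E_i^{(a)}z
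\]
is a bounded module. By Lemma \ref{lem:weights}, $Y^\omega$ is an $\Schur(\pi_\lambda)$-module, so there is a module map $\Delta(\lambda)^\omega\to Y$ matching the generators. Conversely, Theorem \ref{thm:Serre} and \eqref{eq:extreme} give a $\B$-linear map $Y\to\Delta(\lambda)^\omega$ matching the generators. Both modules are generated by these vectors over $\B$, so the maps are mutually inverse. Hence $\B_\nu\cong Y_{\nu-\lambda}\cong\Delta(\lambda)_{\lambda-\nu}$, and Proposition \ref{prop:free} applies.
\end{proof}

\subsection{}
Suppose now that our data come from a Cartan datum and a root datum in the sense of \cite{Lusztig}, with $d_i=i\cdot i/2$. Let $\Bbbk$ be an $\A$-algebra via $v\mapsto q$, and put $q_i=q^{d_i}$. Let $\mathbf f\cong\UU^+$ and $\dot\UU$ be Lusztig's algebras over $\Q(v)$. Let ${}_\A\mathbf f$ and ${}_\A\dot\UU$ be their $\A$-subalgebras generated by the divided powers. We use three facts from \cite{Lusztig}:
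\begin{itemize}
\item the elements $\sigma_{ij}(n,d)$ vanish in $\mathbf f$ (7.1.5);
\item $\mathbf f$ is presented by the ordinary quantum Serre relations, which are the case $n=1$, $d=0$ (33.1.3);
\item multiplication identifies ${}_\A\mathbf f\otimes_\A{}_\A\mathbf f$ with ${}_\A\dot\UU1_\mu$, the two factors acting through the $F_i^{(a)}$ and the $E_i^{(a)}$ respectively (23.2).
\end{itemize}

\begin{thm}\label{thm:pres}
{\rm(a)} $\B\cong\Bbbk\otimes_\A{}_\A\mathbf f$. That is, ${}_\A\mathbf f$ is presented by the divided power relations and the higher order quantum Serre relations.

{\rm(b)} If $\pi$ has finite strings, then $\Schur(\pi)$ is the quotient of $\Bbbk\otimes_\A{}_\A\dot\UU$ by the ideal generated by the $1_\mu$ with $\mu\notin W\pi$.

{\rm(c)} If the root datum has finite type and $\pi$ is finite, then $\Schur(\pi)$ is the generalized $q$-Schur algebra $\Schur_q(\pi)$ of \cite{DG}.
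\end{thm}

\begin{proof}
Presentations are compatible with base change, so we may take $\Bbbk=\A$.

(a) By the first two facts, $\Q(v)\otimes_\A\B\cong\mathbf f$. By Proposition \ref{prop:Bfree}, $\B$ embeds in this algebra. Its image is ${}_\A\mathbf f$.

(b) Let $\mathcal U$ be the algebra defined by \ref{ss:def}(b)--(e), together with the relations $\J$ for the $E_i^{(a)}$ and for the $F_i^{(a)}$. It maps onto ${}_\A\dot\UU$. Each $\mathcal U1_\mu$ is a quotient of $\B\otimes_\A\B$, so this map is an isomorphism, by (a) and the third fact. Now apply Theorem \ref{thm:Serre} to the bounded modules $\Schur(\pi)$ and $\Schur(\pi)^\omega$. It shows that both sets of Serre relations already hold in $\Schur(\pi)$.

(c) Over $\Q(v)$ our relations are equivalent to those of \cite[2.1]{DG}, by Lemma 2.7 there. By Theorem \ref{thm:main}, $\Schur(\pi)$ is free over $\A$. So it embeds in the rational form, as the subalgebra generated by the idempotents and the divided powers. That subalgebra is, by definition, the $\A$-form of \cite{DG}.
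\end{proof}

In particular, Theorems \ref{thm:main} and \ref{thm:pres}(c) together prove Corollary 8.8 of \cite{DG} with no appeal to ${}_\A\dot\UU$ or to the canonical basis.

\end{document}
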